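\documentclass[11pt,leqno]{article}

\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Wfin}{W_{\mathrm{fin}}}
\newcommand{\Cfund}{C_{\mathrm{fund}}}
\newcommand{\Masph}{M_{\mathrm{asph}}}
\newcommand{\JSF}{\mathrm{JSF}}
\newcommand{\ASF}{\mathrm{ASF}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cok}{cok}
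\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tch}{tch}
\DeclareMathOperator{\tmax}{tmax}

\title{A short proof of Gruber's recursion formula\\ for Jantzen filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p\geq h$, where $h$ is the Coxeter number. J.~Gruber's recursion formula describes how the Jantzen sum of a Weyl module changes when its $p$-regular highest weight crosses a wall. We give a short proof that starts from the definition of the Jantzen filtration and does not use Jantzen's sum formula. The same argument sharpens Gruber's exact sequences and removes the factor $2$ from his bound on the length of the filtration. We also prove the duality formula between the Jantzen and Andersen sums without evaluating either sum.
\end{abstract}

\section*{Introduction}

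The composition factors of a Weyl module $\Delta(\kappa)$ for a simple algebraic group $G$ in characteristic $p>0$ are hard to determine, and for a given prime much of what is known about them comes from the Jantzen filtration $\Delta(\kappa)\supseteq\Delta(\kappa)^1\supseteq\Delta(\kappa)^2\supseteq\cdots$. The reason is that the character
\[ \JSF_\kappa=\sum_{i>0}\ch\Delta(\kappa)^i \]
is given by an explicit sum formula. J.C.~Jantzen \cite{Jan77} proved it under mild restrictions on $p$ by computing determinants of contravariant forms. H.H.~Andersen \cite{And83} proved it for all $p$ using the cohomology of line bundles on the flag variety over $\Z$.

For $p\geq h$, J.~Gruber \cite{Gru22} found that these characters satisfy a recursion. Fix a weight $\lambda$ in the fundamental alcove. The Weyl characters $N_x=\ch\Delta(x\cdot\lambda)$, for $x\in\Waff^+$, form a basis of the anti-spherical module of the affine Weyl group $\Waff$, and $\JSF_x=\JSF_{x\cdot\lambda}$ is an element of this module. (The notation is explained in the next section.)
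\medskip

\noindent\textbf{Recursion formula.} \textit{Suppose that $x$ and $xs$ lie in $\Waff^+$, where $s$ is a simple reflection and $x<xs$. If $xsx^{-1}=s_{\beta,n}$ and $m=\nu_p(np)$, then}
\[ \JSF_{xs}=m\cdot N_x+\JSF_x\cdot s . \]

Gruber gives three proofs. The first reads the formula off from Jantzen's sum formula. That deduction is short, but the work then lies in the sum formula, to which the recursion is equivalent for $p$-regular weights. The second produces four exact sequences of torsion modules \cite[Theorem 5.10]{Gru22}, by combining two lemmas from \cite{And97} with four applications of the snake lemma. The third uses U.~Kulkarni's Euler characteristic of $\Ext$-groups \cite{Kul06}.

The proof in this note assumes only the standard properties of Weyl modules and translation functors over $\Zp$. The character $\JSF_x$ measures the cokernel $Q_x$ of the canonical map from the integral Weyl module $\Delta_x$ to the integral induced module $\nabla_x$. Let $\Theta$ be the wall-crossing functor for $s$. Our observation is that $\Theta Q_x$ and $Q_{xs}$ are quotients of the same module $\Theta\nabla_x$, by two submodules that have the same intersection with the kernel of the counit $\Theta\nabla_x\to\nabla_x$. This gives the recursion formula and Gruber's exact sequences at once (Theorem \ref{thm:recursion}). Jantzen's sum formula for $p$-regular weights is then a consequence.

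The idea of comparing $Q_x$ and $Q_{xs}$ through $\Theta$ is Gruber's. It builds on Andersen's work \cite{And97}, and it is in the spirit of O.~Gabber and A.~Joseph's treatment of Verma modules \cite{GJ81}. The one computation we need, Lemma \ref{lem:trace}, is due to Andersen; we include its proof.

The other formula of \cite{Gru22} concerns Andersen's filtration on homomorphisms from a Weyl module to a tilting module. The sum of the dimensions of its terms defines a linear form $\ASF_\kappa$ on characters. Let $\chi_\kappa=\ch\Delta(\kappa)$, and let $\chi_\kappa^*$ be the linear form that extracts the coefficient of $\chi_\kappa$.
\medskip

\noindent\textbf{Duality formula.} \textit{For every $p$ and all dominant weights $\kappa$ and $\tau$,}
\[ \langle\ASF_\kappa,\chi_\tau\rangle=\langle\chi_\kappa^*,\JSF_\tau\rangle . \]

Gruber obtains this for $p$-regular weights by comparing the two explicit sum formulas. He points out that the general case is implicit in the work of Andersen and Kulkarni \cite{AK08}, which uses Euler characteristics. In Section \ref{sec:duality} we prove it by computing one cokernel in two ways.

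Our exact sequences also improve the bound in \cite[Corollary 5.11]{Gru22}. Write $j(\kappa)$ for the largest $i\geq0$ with $\Delta(\kappa)^i\neq0$.

\begin{Corollary*}
In the situation of the recursion formula, $j(xs\cdot\lambda)\leq j(x\cdot\lambda)+m$.
\end{Corollary*}

Gruber's bound is $2j(x\cdot\lambda)+m$, and he notes that the factor $2$ can be dropped if one assumes the Jantzen conjecture \cite[Remark 5.12]{Gru22}. No such assumption is needed here. Section \ref{sec:example} illustrates the exact sequences for $\mathrm{SL}_2$.

\section*{Notation}

The group $G$ is simple and simply connected over an algebraically closed field $\F$ of characteristic $p$. The symbols $X$, $X^+$, $\Phi^+$, $\rho$, $\Wfin$ and $h$ stand for the weights, the dominant weights, the positive roots, their half sum, the Weyl group and the Coxeter number. The $p$-adic valuation is $\nu_p$. We define $\chi_\kappa$ for all $\kappa\in X$ by Weyl's character formula; the $\chi_\kappa$ with $\kappa\in X^+$ are a basis of $\Z[X]^{\Wfin}$.

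The affine Weyl group $\Waff$ is generated by the reflections
\[ s_{\alpha,k}\cdot\kappa=\kappa-\big(\langle\kappa+\rho,\alpha^\vee\rangle-kp\big)\alpha \qquad (\alpha\in\Phi^+,\ k\in\Z). \]
Its simple reflections are those in the walls of the fundamental alcove $\Cfund$, which is given by $0<\langle\kappa+\rho,\alpha^\vee\rangle<p$ for all $\alpha\in\Phi^+$. The set of minimal representatives for $\Wfin\backslash\Waff$ is $\Waff^+$. The anti-spherical module is the right module $\Masph=\mathrm{sign}\otimes_{\Z[\Wfin]}\Z[\Waff]$. We put $N_y=1\otimes y$ for $y\in\Waff$, so that $\{N_x\mid x\in\Waff^+\}$ is a basis on which $\Waff$ acts by signed permutations. Given $\lambda\in\Cfund\cap X$, the weight $x\cdot\lambda$ is dominant exactly when $x\in\Waff^+$, and we embed $\Masph$ in $\Z[X]^{\Wfin}$ by $N_y\mapsto\chi_{y\cdot\lambda}$.

Unless stated otherwise, a \emph{module} is a rational module for the split form $G_\Zp$ of $G$, finitely generated over $\Zp$, and $\Hom$, $\End$ and $\Ext$ refer to such modules. For $\kappa\in X^+$, let $\Delta_\kappa$ and $\nabla_\kappa$ be the Weyl module and the induced module over $\Zp$, so that $\Delta(\kappa)=\Delta_\kappa\otimes\F$. Both are lattices in the simple $G_{\mathbb{Q}_p}$-module of highest weight $\kappa$. Hence they have character $\chi_\kappa$ and endomorphism ring $\Zp$. By \cite[II.B.4]{Jan03},
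\[ \Hom(\Delta_\kappa,\nabla_\kappa)=\Zp\, c_\kappa,\qquad \Hom(\Delta_\kappa,\nabla_\tau)=0 \ \text{ for }\tau\neq\kappa,\qquad \Ext^1(\Delta_\kappa,\nabla_\tau)=0\ \text{ for all }\tau . \]
The generator $c_\kappa$ is injective, and it is bijective on the $\kappa$-weight spaces. We use it to regard $\Delta_\kappa$ as a submodule of $\nabla_\kappa$, and we set $Q_\kappa=\nabla_\kappa/\Delta_\kappa$.

\section{Filtrations and cokernels}\label{sec:filtrations}

For a finite $\Zp$-module $Q$, let $\ell(Q)$ be its length and let $\tmax(Q)$ be the least $e\geq0$ with $p^eQ=0$. The \emph{torsion character} of a torsion module $Q$ is $\tch Q=\sum_{\delta\in X}\ell(Q_\delta)e^\delta$, where $Q_\delta$ here denotes the $\delta$-weight space. It is additive on exact sequences.

Let $\varphi\colon M\to M'$ be an injective map of free $\Zp$-modules of the same finite rank, and let $\bar F^i(\varphi)\subseteq M\otimes\F$ be the span of the image of $\varphi^{-1}(p^iM')$. Choose bases in which $\varphi$ is diagonal, say $\varphi(u_k)=p^{a_k}u_k'$. Then $\bar F^i(\varphi)$ is spanned by the $u_k\otimes1$ with $a_k\geq i$. This gives the familiar identities (see \cite[II.8.18]{Jan03})
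\begin{equation}\label{eq:divisors}
\sum_{i>0}\dim\bar F^i(\varphi)=\ell(\cok\varphi),\qquad \max\{i\mid\bar F^i(\varphi)\neq0\}=\tmax(\cok\varphi),
\end{equation}
the second for $M\neq0$.

The \emph{Jantzen filtration} is defined by $\Delta(\kappa)^i=\bar F^i(c_\kappa)$. Applying \eqref{eq:divisors} to each weight space, we get
\begin{equation}\label{eq:JSF}
\JSF_\kappa=\tch Q_\kappa \qquad\text{and}\qquad j(\kappa)=\tmax(Q_\kappa).
\end{equation}
All weights of $Q_\kappa$ are strictly smaller than $\kappa$, so
\begin{equation}\label{eq:top}
\chi_\kappa\text{ does not occur in }\JSF_\kappa .
\end{equation}

\section{Wall-crossing over \texorpdfstring{$\Zp$}{Zp}}\label{sec:wall}

In this section and the next, $p\geq h$. Fix $\lambda\in\Cfund\cap X$, a simple reflection $s$, and $x\in\Waff^+$ with $x<xs\in\Waff^+$. Write
\[ xsx^{-1}=s_{\beta,n}\qquad\text{and}\qquad m=\nu_p(np); \]
here $n>0$, since $s_{\beta,n}$ exchanges two dominant weights. For $y\in\Waff^+$, the subscript $y$ on $\Delta$, $\nabla$, $Q$, $c$ or $\JSF$ abbreviates $y\cdot\lambda$. Choose a weight $\mu$ in the closure of $\Cfund$ with stabilizer $\{1,s\}$, as is possible by \cite[II.6.3]{Jan03}.

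The category of modules is the direct sum of its linkage classes $\Rep_\delta$, indexed by the weights $\delta$ in the closure of $\Cfund$ \cite[\S5]{And83}. We write $\pr_\delta$ for the projections. Let $V$ be the Weyl module over $\Zp$ with extremal weight $\mu-\lambda$. The translation functors and the wall-crossing functor are
\[ T=\pr_\mu(V\otimes-)\colon\Rep_\lambda\to\Rep_\mu,\qquad T'=\pr_\lambda(V^*\otimes-)\colon\Rep_\mu\to\Rep_\lambda,\qquad\Theta=T'T . \]
They are exact and $\Zp$-linear. The duality between $V$ and $V^*$ makes $T$ and $T'$ adjoint on both sides. Explicitly, let $(v_i)$ and $(v_i^*)$ be dual bases, and for $M\in\Rep_\lambda$ let $\pi$ be the projector of $V\otimes M$ onto $TM$. The unit $\eta\colon M\to\Theta M$ and the counit $\varepsilon\colon\Theta M\to M$ are given by
\begin{equation}\label{eq:unit}
\eta(u)=\sum_i v_i^*\otimes\pi(v_i\otimes u),\qquad \varepsilon(f\otimes v\otimes u)=f(v)\,u,
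\end{equation}
where we view $\Theta M$ as a submodule of $V^*\otimes V\otimes M$.

We use two standard facts. For these, see \cite[II.7.11--13 and II.B.9]{Jan03} and, for the form over $\Zp$, \cite[\S2.4]{And97}.

\begin{itemize}
\item[(T1)] If $M\in\Rep_\lambda$ is killed by $p$, then $\ch M\in\Masph$ and $\ch\Theta M=\ch M\cdot(1+s)$.
\item[(T2)] The weight $x\cdot\mu$ is dominant, $T\Delta_x\cong\Delta_{x\cdot\mu}$ and $T\nabla_x\cong\nabla_{x\cdot\mu}$. There are exact sequences
\[ 0\to\Delta_{xs}\to\Theta\Delta_x\xrightarrow{\ \varepsilon\ }\Delta_x\to0 \qquad\text{and}\qquad 0\to\nabla_x\xrightarrow{\ \eta\ }\Theta\nabla_x\to\nabla_{xs}\to0 . \]
\end{itemize}

It is automatic that the two marked maps can be taken to be $\varepsilon$ and $\eta$. By adjunction, these generate $\Hom(\Theta\Delta_x,\Delta_x)\cong\End(T\Delta_x)=\Zp$ and $\Hom(\nabla_x,\Theta\nabla_x)\cong\End(T\nabla_x)=\Zp$, and the maps in such exact sequences are non-zero modulo $p$.

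Filtering a torsion module $Q\in\Rep_\lambda$ by the submodules $p^iQ$, we deduce from (T1) that $\tch Q\in\Masph$ and
\begin{equation}\label{eq:theta}
\tch\Theta Q-\tch Q=\tch Q\cdot s .
\end{equation}

The number $m$ enters through the following lemma \cite[Lemma 2.4]{And97}, which we prove by the usual trace argument.

\begin{Lemma}[Andersen]\label{lem:trace}
The endomorphism $\varepsilon\eta$ of $\nabla_x$ is multiplication by $p^m$, up to a unit.
\end{Lemma}
\begin{proof}
It is a scalar, and by \eqref{eq:unit} its trace equals the trace of $\pi$, which is the rank of $T\nabla_x\cong\nabla_{x\cdot\mu}$. By Weyl's dimension formula, the scalar is therefore
\[ \frac{\operatorname{rank}\nabla_{x\cdot\mu}}{\operatorname{rank}\nabla_{x\cdot\lambda}}=\prod_{\alpha\in\Phi^+}\frac{\langle x\cdot\mu+\rho,\alpha^\vee\rangle}{\langle x\cdot\lambda+\rho,\alpha^\vee\rangle}. \]
No reflection fixes $x\cdot\lambda$, and only $s_{\beta,n}$ fixes $x\cdot\mu$. So among these numerators and denominators, the only one divisible by $p$ is $\langle x\cdot\mu+\rho,\beta^\vee\rangle=np$.
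\end{proof}

\section{The recursion formula}\label{sec:recursion}

We now prove the main result, keeping the notation of Section \ref{sec:wall}.

\begin{Theorem}[Recursion formula]\label{thm:recursion}
We have
\[ \JSF_{xs}=m\cdot N_x+\JSF_x\cdot s . \]
Moreover, there are torsion modules $D$ and $E$ and exact sequences
\begin{gather}
0\longrightarrow D\longrightarrow\Theta Q_x\longrightarrow Q_x\longrightarrow E\longrightarrow0,\label{eq:seq1}\\
0\longrightarrow D\longrightarrow Q_{xs}\longrightarrow\nabla_x/p^m\nabla_x\longrightarrow E\longrightarrow0.\label{eq:seq2}
\end{gather}
\end{Theorem}
\begin{proof}
Put $M=\Theta\nabla_x$. Let $K$ be the kernel and $E$ the cokernel of $\varepsilon\colon M\to\nabla_x$. Since $\Theta$ is exact and $\varepsilon$ is natural, $\Theta\Delta_x$ is a submodule of $M$ on which $\varepsilon$ restricts to the surjection in (T2). Hence $K_0=K\cap\Theta\Delta_x$ is isomorphic to $\Delta_{xs}$. Put $D=K/K_0$. For every submodule $L\subseteq M$ with $K\cap L=K_0$, the map $\varepsilon$ induces an exact sequence
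\begin{equation}\label{eq:L}
0\longrightarrow D\longrightarrow M/L\longrightarrow\nabla_x/\varepsilon(L)\longrightarrow E\longrightarrow0 .
\end{equation}

First take $L=\Theta\Delta_x$. Then \eqref{eq:L} is \eqref{eq:seq1}, and in particular $D$ and $E$ are torsion.

Next take $L=K_0+\eta(\nabla_x)$. By Lemma \ref{lem:trace} we have $K\cap\eta(\nabla_x)=0$, so $K\cap L=K_0$, and $\varepsilon(L)=p^m\nabla_x$. The quotient $M/L$ is the cokernel of the injective map
\[ \Delta_{xs}\cong K_0\longrightarrow M/\eta(\nabla_x)\cong\nabla_{xs}. \]
This map is a unit multiple of $p^ac_{xs}$ for some $a\geq0$. Thus $M/L\cong\nabla_{xs}/p^a\Delta_{xs}$, which has torsion character $\JSF_{xs}+a\cdot N_{xs}$.

Computing $\tch D-\tch E$ from each of the two sequences, and using \eqref{eq:JSF} and \eqref{eq:theta}, we find
\[ \JSF_x\cdot s=\JSF_{xs}+a\cdot N_{xs}-m\cdot N_x . \]
By \eqref{eq:top}, $N_{xs}$ does not occur in $\JSF_{xs}$. Likewise $N_x$ does not occur in $\JSF_x$, so $N_{xs}$ does not occur in $\JSF_x\cdot s$. Hence $a=0$. The last equation is now the recursion formula, and the second instance of \eqref{eq:L} is \eqref{eq:seq2}.
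\end{proof}

\begin{Remark}
Theorem 5.10 of \cite{Gru22} asserts that there are torsion modules $A,B,C,D,E$ and exact sequences
\begin{align*}
&0\to A\to\Theta Q_x\to C\to0, && 0\to D\to A\to Q_x\to E\to0,\\
&0\to B\to Q_{xs}\to C\to0, && 0\to D\to B\to\nabla_x/p^m\nabla_x\to E\to0 .
\end{align*}
Theorem \ref{thm:recursion} shows that one can take $C=0$, $A=\Theta Q_x$ and $B=Q_{xs}$. Gruber's identity $[Q_{xs}]=[\Theta Q_x]-[Q_x]+m[\nabla_x/p\nabla_x]$ in the Grothendieck group follows as well. The equality $a=0$ is also contained in \cite[Lemma 2.5]{And97}, which we have not used.
\end{Remark}

\begin{Corollary}\label{cor:length}
We have $j(xs\cdot\lambda)\leq j(x\cdot\lambda)+m$.
\end{Corollary}
\begin{proof}
Let $e=j(x\cdot\lambda)$. By \eqref{eq:JSF}, $p^e$ kills $Q_x$. It therefore kills $\Theta Q_x$ and its submodule $D$. By \eqref{eq:seq2}, $p^{e+m}$ kills $Q_{xs}$.
\end{proof}

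\begin{Remark}
Let $y=s_1\cdots s_l\in\Waff^+$ be a reduced expression. All of its initial segments lie in $\Waff^+$. The reflections $t_i=s_1\cdots s_i\cdots s_1$ are those whose hyperplanes separate $\lambda$ from $y\cdot\lambda$ \cite[\S4.5]{Hum90}, that is, the $s_{\alpha,k}$ with $0<kp<\langle y\cdot\lambda+\rho,\alpha^\vee\rangle$. We have $Q_\lambda=0$, because $\Delta(\lambda)$ is simple \cite[II.5.6]{Jan03}, and $N_{s_1\cdots s_{i-1}}\cdot s_{i+1}\cdots s_l=N_{t_iy}$. So $l$ applications of Theorem \ref{thm:recursion} give
\[ \JSF_{y\cdot\lambda}=\sum_{\alpha\in\Phi^+}\ \sum_{0<kp<\langle y\cdot\lambda+\rho,\alpha^\vee\rangle}\nu_p(kp)\,\chi_{s_{\alpha,k}y\cdot\lambda}. \]
This is Jantzen's sum formula for $p$-regular weights. It shows in particular that $\JSF_y\in\Masph$ does not depend on $\lambda$. In the same way, Corollary \ref{cor:length} bounds $j(y\cdot\lambda)$ by the sum of the coefficients $\nu_p(kp)$. This is the bound of Andersen recorded in \cite[Remark 5.13]{Gru22}.
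\end{Remark}

\section{The duality formula}\label{sec:duality}

In this section $p$ is arbitrary. Let $P$ be a tilting module, that is, a module with both a filtration by Weyl modules and a filtration by induced modules. Write $\ch P=\sum_{\kappa\in X^+}r_\kappa\chi_\kappa$. The vanishing of $\Ext^1(\Delta_\kappa,\nabla_\tau)$ implies that $\Hom(\Delta_\kappa,P)$ and $\Hom(P,\nabla_\kappa)$ are both free of rank $r_\kappa$. Composition defines a map
\[ d_\kappa\colon\Hom(\Delta_\kappa,P)\longrightarrow\Hom(P,\nabla_\kappa)^*,\qquad g\circ f=d_\kappa(f)(g)\,c_\kappa . \]
It is injective, as we shall see in the proof below. The \emph{Andersen filtration} is $\bar F^\bullet(d_\kappa)$, and we put
\[ \ASF(\kappa,P)=\sum_{i>0}\dim\bar F^i(d_\kappa)=\ell(\cok d_\kappa). \]
Every tilting $G$-module lifts uniquely to $\Zp$, and the characters of the indecomposable ones are a basis of $\Z[X]^{\Wfin}$ \cite[II.E]{Jan03}. So there is a unique linear form $\ASF_\kappa$ with $\langle\ASF_\kappa,\ch P\rangle=\ASF(\kappa,P)$ for all $P$.

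\begin{Theorem}[Duality formula]
For all $\kappa,\tau\in X^+$, we have $\langle\ASF_\kappa,\chi_\tau\rangle=\langle\chi_\kappa^*,\JSF_\tau\rangle$.
\end{Theorem}
\begin{proof}
For a module $M$, consider the natural evaluation and coevaluation maps
\[ \bigoplus_{\kappa}\Delta_\kappa\otimes\Hom(\Delta_\kappa,M)\xrightarrow{\ a_M\ }M\xrightarrow{\ b_M\ }\bigoplus_{\kappa}\nabla_\kappa\otimes\Hom(M,\nabla_\kappa)^* . \]
The functor on the left is exact on modules filtered by induced modules, and $a_{\nabla_\tau}=c_\tau$. The functor on the right is exact on modules filtered by Weyl modules, and $b_{\Delta_\tau}=c_\tau$. By induction along the two filtrations of a tilting module $P$, the maps $a_P$ and $b_P$ are injective, and each has a cokernel filtered by $r_\tau$ copies of $Q_\tau$ for every $\tau$. Hence
\[ \tch\cok(b_Pa_P)=2\sum_\tau r_\tau\,\JSF_\tau . \]
On the other hand, $b_Pa_P=\bigoplus_\kappa c_\kappa\otimes d_\kappa$ by the definition of $d_\kappa$. In particular, each $d_\kappa$ is injective. Factoring $c_\kappa\otimes d_\kappa$ as $(1\otimes d_\kappa)(c_\kappa\otimes1)$, we obtain
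\[ \tch\cok(b_Pa_P)=\sum_\kappa\big(r_\kappa\,\JSF_\kappa+\ell(\cok d_\kappa)\,\chi_\kappa\big). \]
It follows that $\sum_\kappa\ASF(\kappa,P)\chi_\kappa=\sum_\tau r_\tau\JSF_\tau$. Taking the coefficient of $\chi_\kappa$ shows that the linear forms $\ASF_\kappa$ and $\chi_\tau\mapsto\langle\chi_\kappa^*,\JSF_\tau\rangle$ agree on $\ch P$. Tilting characters span $\Z[X]^{\Wfin}$, so the two forms are equal.
\end{proof}

For $p\geq h$ and $y,z\in\Waff^+$, the case $\kappa=y\cdot\lambda$, $\tau=z\cdot\lambda$ is the formula $\langle\ASF_y,N_z\rangle=\langle N_y^*,\JSF_z\rangle$ of \cite[Theorem 4.2]{Gru22}.

\section{An example}\label{sec:example}

Let $G=\mathrm{SL}_2$ with $p$ odd. Identify $X$ with $\Z$ and take $\lambda=0$. The simple reflections act by $s_0\cdot\kappa=2p-2-\kappa$ and $s_1\cdot\kappa=-2-\kappa$.

For $x=1$ and $s=s_0$, we have $m=1$ and $Q_x=0$. Then $D=E=0$, and \eqref{eq:seq2} says that $Q_{2p-2}$ is the trivial module $\F_p$.

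For $x=s_0$ and $s=s_1$, we have $xs\cdot0=2p$ and $m=\nu_p(2p)=1$. The functor $\Theta$ now kills the trivial module, by (T1). So \eqref{eq:seq1} gives $D=0$ and $E=\F_p$, and \eqref{eq:seq2} becomes
\[ 0\longrightarrow Q_{2p}\longrightarrow\nabla_{2p-2}/p\nabla_{2p-2}\longrightarrow\F_p\longrightarrow0 . \]
This can be checked on weight spaces. The map $c_{2p}$ is diagonal with entries $\binom{2p}{k}$, which are units for $k\in\{0,p,2p\}$ and have valuation $1$ otherwise. The example shows that the counit $\Theta\nabla_x\to\nabla_x$ need not be surjective, so the term $E$ cannot be omitted.

\begin{Remark}
The bound in Corollary \ref{cor:length} is attained in the first step above. It is also attained when $j(x\cdot\lambda)>0$: the examples of type $\mathrm{A}$ in \cite[Remark 6.4]{Gru22} include cases with $m=1$, $j(x\cdot\lambda)=1$ and $j(xs\cdot\lambda)=2$.
\end{Remark}

\end{document}
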